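\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sus}{Sus}
\DeclareMathOperator{\Gui}{Gui}
\DeclareMathOperator*{\argmax}{arg\,max}

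\begin{document}

\title{Optimal equilibrium tracking in time-varying games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nash equilibrium; mirror descent; time-varying games; bandit feedback}

\begin{abstract}
We determine how closely uncoupled players can follow the Nash equilibrium of a strongly monotone game that changes over time. Suppose that the equilibrium travels a total distance $V$ in $T$ stages and that each player observes only their own payoffs. We show that the optimal cumulative squared distance from equilibrium is of order $\sqrt T+T^{3/5}V^{2/5}$. One policy attains this rate for all $T$ and $V$ simultaneously, with no logarithmic loss, no communication and no shared randomness. This improves the $T^{4/5}V^{1/5}$ bound of Duvocelle, Mertikopoulos, Staudigl and Vermeulen, which also requires the growth rate of $V$ to be known. For noisy gradient feedback we obtain the optimal rate $\log T+T^{1/3}V^{2/3}$, again without knowledge of $T$ or $V$.
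\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group of agents interacts repeatedly under the following rules:
\begin{enumerate}
\item At stage $t=1,2,\dots$, each agent picks an action in a convex set.
\item Payoffs are determined by a game $\G_t$ that changes with $t$ and is never revealed.
\item Each agent sees their own payoff, or perhaps a noisy payoff gradient, and moves on to the next stage.
\end{enumerate}
We address two questions. \emph{How close can the agents stay to the moving equilibrium?} And \emph{do they lose anything by not knowing how fast it moves?}

\subsection*{Background}
When the stage games are strongly monotone, each has a unique equilibrium $x_t^*$. Performance is then measured by the \emph{tracking error}, the sum over $T$ stages of the squared distance between the actions played and $x_t^*$. The difficulty of the problem is measured by the length $V$ of the path $x_1^*,\dots,x_T^*$. This formulation is due to Duvocelle, Mertikopoulos, Staudigl and Vermeulen \cite{DMSV}. For $V=O(T^r)$, they showed that mirror descent has tracking error $O(T^{(2+r)/3})$ with unbiased noisy gradients and $O(T^{(4+r)/5})$ with payoff-based feedback \cite[Theorems 2 and 3]{DMSV}. In both cases the algorithm is tuned to $r$. They ask whether better bounds are possible, and whether players with stochastic or bandit feedback can adapt to an unknown drift.

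\subsection*{Related work}
With exact gradients, Yan, Zhao and Zhou \cite{YZZ} obtained the tracking error $\tilde O(1+T^{1/3}V^{2/3})$ without knowledge of $V$, where $\tilde O$ hides powers of $\log T$. Hadiji, Sachs and Guzm\'an \cite{HSG} gave bounds in terms of squared increments for smooth games with exact feedback. The exponents $(1/3,2/3)$ are those of dynamic regret for strongly convex losses, where they were established up to logarithmic factors by Baby and Wang \cite{BW19,BW22}; see Wang et al.\ \cite{WYY} for a recent dimension-free bound.

Less is known with payoff-based feedback. In a \emph{fixed} strongly monotone game, the squared distance to equilibrium can be made to decay as $t^{-1/2}$ \cite{DFR,TK}, which improves on \cite{BLM} and corresponds to the single-agent lower bound of Shamir \cite{Sha}. For a \emph{single} agent facing changing strongly convex losses with interior minimizers, Liu et al.\ \cite{Liu} obtain regret $\tilde O(T^{2/3}V^{1/3})$ against comparators of known path length $V$. They also give a lower bound of order $T^{3/5}V^{2/5}$ in their model, and leave the gap open. We know of no multi-agent improvement of the payoff-based rate of \cite{DMSV}.\footnote{The arXiv version of \cite{DWY} states a payoff-based bound on the cumulative equilibrium gap which equals $\tilde O(T^{1/3})$ for bounded $V$. In strongly monotone games this gap dominates the tracking error, so such a bound is incompatible with Theorem~\ref{thm:lower}. We do not use it as a benchmark.}

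Adaptation to unknown variation through randomly scheduled tests at many scales was developed by Auer, Gajane and Ortner \cite{AGO} and by Wei and Luo \cite{WL}. It was carried over to bandit convex optimization in \cite{Wang} and to games in \cite{Jiang}. These works lose logarithmic factors, and they restrict the variation of the payoff functions themselves, as in \cite{BGZ}. In our problem the payoff functions may change arbitrarily at every stage while the equilibrium stands still.

\subsection*{Our contributions}
We find the minimax tracking error up to a constant factor in both feedback models, and we attain it with uncoupled policies that know neither $T$ nor $V$.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Feedback & \cite{DMSV}, tuned to $V$ & Later work & This paper\\
\midrule
Gradients & $T^{2/3}V^{1/3}$ & $\tilde O(1+T^{1/3}V^{2/3})$, no noise \cite{YZZ} & $\log T+T^{1/3}V^{2/3}$\\
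Payoffs & $T^{4/5}V^{1/5}$ & $\tilde O(T^{2/3}V^{1/3})$, one agent, tuned \cite{Liu} & $\sqrt T+T^{3/5}V^{2/5}$\\
\bottomrule
\end{tabular}
\end{center}

The main result is the payoff-based bound (Theorem~\ref{thm:payoff}). It holds on arbitrary convex action sets, and the equilibria may lie on the boundary. For gradient feedback (Theorem~\ref{thm:gradient}) the exponents were already known; we remove the logarithmic factors from the leading term and allow biased signals with only a finite variance. The matching lower bounds (Theorem~\ref{thm:lower}) follow known lines, and we prove them in our model for completeness.

The upper bounds use three ideas. The first is a version of mirror descent whose geometry is centered at a slowly moving \emph{anchor}. The second is a system of rare, private \emph{audits} by which each player decides how much to explore. The third addresses a difficulty specific to games: an audit disturbs the other players, and their reaction could distort the quantity being audited. We pass every payoff through a random sign and show that audits then become almost invisible to the learning process.

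\section{Preliminaries}

\subsection{Notation}
All norms are Euclidean, and $\mathbf e_1,\mathbf e_2,\dots$ are the standard basis vectors. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the number of players, the action sets, and the parameters $L,\mu,S,\eta$ introduced below. They never depend on the horizon or on the particular sequence of games.

\subsection{Continuous games and monotonicity}
Player $i\in\{1,\dots,N\}$ has a compact convex action set $\K_i\subset\mathbb R^{d_i}$. After passing to the affine hull, we may assume that $\K_i$ contains a ball with center $p_i$ and radius $\rho_i>0$. Let $R$ be the diameter of $\K=\prod_i\K_i$. For payoff functions $u_i\colon\K\to\mathbb R$, write $v_i=\nabla_{x_i}u_i$ and $v=(v_1,\dots,v_N)$. The game is \emph{$\mu$-strongly monotone} if
\[
\ip{v(x')-v(x)}{x'-x}\le-\mu\norm{x'-x}^2\qquad\text{for all }x,x'\in\K .
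\]
It then has a unique Nash equilibrium $x^*$ \cite{Ros}, characterized by $\ip{v_i(x^*)}{y-x_i^*}\le0$ for all $i$ and all $y\in\K_i$. Throughout, we set $\alpha=\mu/10$ and
\[
\Gamma(x)=\ip{v(x)}{x^*-x},\qquad
\reg_i(x)=\ip{v_i(x)}{x_i^*-x_i}-5\alpha\norm{x_i^*-x_i}^2 .
\]
The next lemma says that the players' regrets control the gap $\Gamma$, and that $\Gamma$ in turn controls each player's regularized gap in the sense of Fukushima \cite{Fuk}.

\begin{lemma}\label{lem:gap}
Suppose that the game is $\mu$-strongly monotone and each $v_i$ is $L$-Lipschitz. For all $x\in\K$, all $i$ and all $y\in\K_i$,
\begin{gather}
\mu\norm{x-x^*}^2\le\Gamma(x)\le2\textstyle\sum_l\reg_l(x),\label{eq:gap1}\\
\ip{v_i(x)}{y-x_i}-\alpha\norm{y-x_i}^2\le C\,\Gamma(x).\label{eq:gap2}
\end{gather}
\end{lemma}

\begin{proof}
Strong monotonicity gives $\Gamma(x)\ge\mu\norm{x-x^*}^2+\sum_l\ip{v_l(x^*)}{x_l^*-x_l}$, and every term on the right is nonnegative. Since $\sum_l\reg_l(x)=\Gamma(x)-\frac\mu2\norm{x-x^*}^2$, this proves \eqref{eq:gap1}. By Young's inequality, the left side of \eqref{eq:gap2} is at most $\ip{v_i(x^*)}{y-x_i}+L^2\norm{x-x^*}^2/(4\alpha)$. Finally, $\ip{v_i(x^*)}{y-x_i}\le\ip{v_i(x^*)}{x_i^*-x_i}\le\Gamma(x)$.
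\end{proof}

\section{The learning model}

\subsection{The stage game sequence}
The game $\G_t$ has payoff functions $u_{i,t}$, field $v_t$ and equilibrium $x_t^*$.

\begin{assumption}\label{asm}
The sequence $(\G_t)$ is fixed before play begins, and every $\G_t$ is $\mu$-strongly monotone. For all $i$ and $t$ we have $|u_{i,t}|\le1$ and $\norm{\nabla u_{i,t}}\le L$ on $\K$, and the full gradient $\nabla u_{i,t}$ is $L$-Lipschitz.
\end{assumption}

The payoff-based analysis of \cite{DMSV} uses the same kind of regularity. We write $\err(T)$ for the sum over $t\le T$ of the squared distance between $x_t^*$ and the profile \emph{actually played} at stage $t$, and
\[
V(T)=\sum_{t=2}^T\norm{x_t^*-x_{t-1}^*}
\]
for the drift. Given a sequence $X_t\in\K$, we write $\Gamma_t$ and $\reg_{i,t}$ for $\Gamma(X_t)$ and $\reg_i(X_t)$ computed in $\G_t$.

\subsection{The feedback signal}
Under \emph{payoff-based feedback}, a player observes only their realized payoff. Under \emph{gradient feedback}, the players choose $X_t$ and player $i$ observes a vector $\hat v_{i,t}$ with
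\begin{equation}\label{eq:oracle}
\norm{\E[\hat v_{i,t}\mid\F_t]-v_{i,t}(X_t)}\le\beta_t,\qquad \E[\norm{\hat v_{i,t}}^2\mid\F_t]\le S^2 .
\end{equation}
Here $\F_t$ is the history up to the choice of $X_t$, and $\beta_t$ is deterministic.

\subsection{Learning via anchored mirror descent}
In the usual analysis, a Euclidean step of size $\gamma$ pays $1/\gamma$ per unit of drift and $\gamma$ times the noise variance per stage. We improve this trade-off by taking short steps near an anchor point and longer steps away from it. For $s>0$, let
\[
\psi_s(y)=\norm y-s\log(1+\norm y/s).
\]
A \emph{schedule} is a sequence $(\lambda_t,s_t)$ in which $\lambda_t\ge1$ is non-decreasing, $s_t>0$ is non-increasing, and $\lambda_ts_t$ is non-decreasing. We put $\lambda_0=0$.

Anchored mirror descent (AMD) on $\K_i$, with step parameter $\eta>0$, keeps a state $Y_t$ and an anchor $c_t$, starting from $Y_1=c_1=p_i$. On receiving a signal $g_t$, it sets $a_t=\norm{Y_t-c_t}$ and
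\begin{equation}\tag{AMD}
c_{t+1}=c_t+\frac{\eta^2a_t}{\lambda_t}(Y_t-c_t),\qquad
Y_{t+1}=\argmax_{y\in\K_i}\{\eta\ip{\bar g_t}{y}-D_t(y,Y_t)\}.
\end{equation}
Here $\bar g_t$ is the projection of $g_t$ onto the centered ball of radius $\lambda_ts_t/(2\eta(s_t+a_t))$, and $D_t(y',y)=h_t(y')-h_t(y)-\ip{\nabla h_t(y)}{y'-y}$ is the Bregman divergence of $h_t=\lambda_t\psi_{s_t}(\cdot-c_{t+1})$. The anchor update is modeled on the ``move towards the minimizer'' rule for chasing convex functions \cite{AGG}.

\begin{proposition}\label{prop:amd}
Let $G\ge1$, $\eta\le\alpha/(700G^2)$ and $\eta^2R\le1/2$. If $\norm{g_t}^2\le G^2\lambda_ts_t$ for all $t$, then for all $m$ and all $z_1,\dots,z_m\in\K_i$,
\begin{equation}\label{eq:amd}
\sum_{t=1}^m\ip{g_t}{z_t-Y_t}\le\alpha\sum_{t=1}^m\norm{z_t-Y_t}^2+CA_m,
\end{equation}
where $C$ depends only on $\eta$ and $G$, and
\[
A_m=\lambda_m\sum_{t=2}^m\norm{z_t-z_{t-1}}+\sum_{t=1}^m\big[s_t^2+(\lambda_t-\lambda_{t-1})^2\big].
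\]
If the $z_t$ are deterministic and we only have $\E[\norm{g_t}^2\mid\F_t]\le G^2\lambda_ts_t$, with $Y_t,c_t$ being $\F_t$-measurable, then \eqref{eq:amd} holds in expectation.
\end{proposition}

The proof is in Appendix~\ref{app:amd}. We will often apply this result to quadratic surrogates, as in \cite{vEK,YZZ}. If $f_t(y)=\ip{\hat g_t}{y-x_t}-3\alpha\norm{y-x_t}^2$ for some vectors $\hat g_t$ and $x_t$, then $f_t(z)-f_t(y)=\ip{\nabla f_t(y)}{z-y}-3\alpha\norm{z-y}^2$. So, when AMD is fed $g_t=\nabla f_t(Y_t)$, the bound \eqref{eq:amd} gives
\begin{equation}\label{eq:surrogate}
\sum_{t=1}^m[f_t(z_t)-f_t(Y_t)]\le CA_m .
\end{equation}

\section{Equilibrium tracking with gradient feedback}

With gradient feedback, one signal can serve many copies of AMD. Each player averages these copies, with weights that use an influence function in the style of Catoni \cite{Cat} to tolerate heavy tails.

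\begin{algo}[player index suppressed]\label{alg:gradient}
For $k=0,1,\dots$, run a copy of AMD with $\lambda_t=1/s_t=\min\{t,2^k\}^{1/2}$, state $Y_{k,t}$ and initial weight $W_{k,1}=2^{-k-1}$. At stage $t$, play $X_t=\sum_kW_{k,t}Y_{k,t}/\sum_kW_{k,t}$ and observe $\hat v_t$. Let $f_t(y)=\ip{\hat v_t}{y-X_t}-3\alpha\norm{y-X_t}^2$, feed $\nabla f_t(Y_{k,t})$ to copy $k$, and set
\[
W_{k,t+1}=W_{k,t}\,(1+z+z^2)\,e^{-\eta\alpha b^2},\qquad z=\eta\ip{\hat v_t}{Y_{k,t}-X_t},\quad b=\norm{Y_{k,t}-X_t}.
\]
\end{algo}

All copies with $2^k\ge t$ coincide at stage $t$, so only $O(\log t)$ of them need to be stored.

\begin{theorem}\label{thm:gradient}
Suppose that Assumption~\ref{asm} and \eqref{eq:oracle} hold, and that all players run Algorithm~\ref{alg:gradient} with $\eta$ small enough in terms of $\mu$, $S$ and $R$. Then, for every $T\ge1$,
\[
\E[\err(T)]\le C\Big(\log(eT)+T^{1/3}V(T)^{2/3}+\sum_{t=1}^T\beta_t^2\Big).
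\]
\end{theorem}

\para{Comparison} For $V(T)=O(T^r)$ and $\beta_t=O(t^{-b})$ with $b<1/2$, the bound is $O(T^{(1+2r)/3}+T^{1-2b})$. For signals bounded in mean square, the tuned bound of \cite[Theorem 2]{DMSV} is $O(T^{(2+r)/3}+T^{1-b})$.

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Fix a player $i$. Take $\eta$ as in Proposition~\ref{prop:amd} with $G=1+S+6\alpha R$, and also such that $\eta SR\le1/2$ and $2\eta S^2\le\alpha$. In the notation of the algorithm, $\bar z=\E[z\mid\F_t]\ge-1/2$ and $\E[z^2\mid\F_t]\le\eta\alpha b^2/2$. Hence
\[
\E[1+z+z^2\mid\F_t]\le(1+\bar z)(1+\eta\alpha b^2)\le(1+\bar z)e^{\eta\alpha b^2}.
\]
The values of $\bar z$ for the different copies have weighted mean zero, by the definition of $X_t$. So $\sum_kW_{k,t}$ is a supermartingale starting at $1$, and Jensen's inequality gives $\E\log W_{k,T+1}\le0$. Since $\log(1+z+z^2)\ge z-z^2$ for all real $z$, we obtain
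\[
\E\sum_{t\le T}f_t(Y_{k,t})\le(k+1)/\eta .
\]
Next, $\E[f_t(x_{i,t}^*)\mid\F_t]\ge\reg_{i,t}-\beta_t^2/(8\alpha)$ by Young's inequality. Applying \eqref{eq:surrogate} in expectation to copy $k$, with $z_t=x_{i,t}^*$ and $n=2^k$, we get
\[
\E\sum_{t\le T}\reg_{i,t}\le C\Big(k+\log(eT)+\sqrt n\,V(T)+\frac Tn+\sum_{t\le T}\beta_t^2\Big).
\]
Choose the least $k\ge0$ with $2^k\ge\min\{T,(T/V(T))^{2/3}\}$, and recall that $V(T)\le RT$. Summing over players and applying \eqref{eq:gap1} completes the proof.
\end{proof}

\section{Learning with payoff-based information}

With payoff-based feedback, averaging is no longer enough. The players must also decide how far to perturb their actions, and the right amount depends on the unknown drift.

\subsection{Estimation of payoff gradients}
We use the one-point scheme of \cite{Spa,FKM,BLM,DMSV}. At stage $t$, player $i$ holds a \emph{pivot} $X_{i,t}\in\K_i$ and radii $0<\eps_{i,t}\le\delta_{i,t}\le1$. The player draws $w_{i,t}$ uniformly from $\{\pm\mathbf e_1,\dots,\pm\mathbf e_{d_i}\}$, plays
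\begin{equation}\label{eq:play}
\hat X_{i,t}=X_{i,t}+\delta_{i,t}(p_i+\rho_iw_{i,t}-X_{i,t})\in\K_i,
\end{equation}
and observes $\hat u_{i,t}=u_{i,t}(\hat X_t)$. The player then draws a sign $\zeta_{i,t}\in\{\pm1\}$ with mean $\eps_{i,t}\hat u_{i,t}/(2\delta_{i,t})$, sets $Z_{i,t}=\zeta_{i,t}w_{i,t}$, and forms two estimates:
\[
\hat g_{i,t}=\frac{d_i}{\rho_i\delta_{i,t}}\,\hat u_{i,t}\,w_{i,t},\qquad
\tilde g_{i,t}=\frac{2d_i}{\rho_i\eps_{i,t}}\,Z_{i,t}.
\]
The first is the usual estimate. The second is deliberately degraded to the accuracy of the smaller radius $\eps_{i,t}$. All draws are private and independent.

In this section, $\F_t$ contains everything that precedes the draw of $w_t$, and we set $G=1+6\alpha R+2\max_id_i/\rho_i$. We write $\delta_{\max,t}$ and $\eps_{\max,t}$ for the maxima over players.

\begin{lemma}\label{lem:signal}
Let $g_t$ be $\hat g_{i,t}$ or $\tilde g_{i,t}$. Let $z_t$, $t\ge t_0$, be bounded $\F_t$-measurable vectors, and suppose that $\norm{g_t}\le G\sigma$ whenever $z_t\ne0$. For each $\vartheta>0$, with conditional probability at least $1-e^{-c\vartheta/\sigma^2}$ given $\F_{t_0}$, we have for all $t$
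\[
\sum_{\tau=t_0}^t\ip{g_\tau-v_{i,\tau}(X_\tau)}{z_\tau}\le\vartheta+\sum_{\tau=t_0}^t\big(2\alpha\norm{z_\tau}^2+C\delta_{\max,\tau}^2\big).
\]
\end{lemma}

\begin{proof}
The two estimates have the same conditional mean $m_t$. Each coordinate of $m_t$ is an average of difference quotients of $u_{i,t}$. It is therefore an average of the corresponding coordinate of $v_{i,t}$ over points within $R\delta_{\max,t}$ of $X_t$. Thus $\ip{m_t-v_{i,t}(X_t)}{z_t}\le\alpha\norm{z_t}^2+C\delta_{\max,t}^2$. By Hoeffding's lemma,
\[
\exp\Big(\frac{2\alpha}{G^2\sigma^2}\sum_{\tau=t_0}^t\big[\ip{g_\tau-m_\tau}{z_\tau}-\alpha\norm{z_\tau}^2\big]\Big)
\]
is a supermartingale. The claim follows from Ville's maximal inequality.
\end{proof}

The purpose of the random sign is that the \emph{joint} law of $Z_t=(Z_{1,t},\dots,Z_{N,t})$ hardly depends on the radii actually used.

\begin{lemma}\label{lem:law}
Fix a stage, the pivots and the radii. Every possible value of $Z$ has probability at least $c$. If one radius $\delta_i$ is increased to $\delta_i'\le1$, each of these probabilities changes by at most $C\delta_i'\eps_{\max}$.
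\end{lemma}

\begin{proof}
Fix a possible value $z$. For $\sigma\in\{\pm1\}^N$, let $\hat X(\sigma)$ be the profile played when $w_l=\sigma_lz_l$ for all $l$. With $\theta_l=\eps_l/(2\delta_l)\le1/2$ and $\sigma$ uniform,
\[
\Prob(Z=z)\prod_l2d_l=\E_\sigma\prod_l\big(1+\sigma_l\theta_lu_l(\hat X(\sigma))\big)
=\sum_{J\subseteq\{1,\dots,N\}}\E_\sigma\Big[U_J(\hat X(\sigma))\prod_{l\in J}\sigma_l\theta_l\Big],
\]
where $U_J=\prod_{l\in J}u_l$. The middle expression is at least $2^{-N}$, which proves the first claim. For the second, note that each $U_J$ has a $C$-Lipschitz gradient and that the term $J=\varnothing$ is constant.

Suppose that $J$ contains $i$ and some $l\ne i$. Averaging over $\sigma_i$ and $\sigma_l$ produces a mixed second difference of $U_J$, of size at most $C\delta_i\delta_l$. The term is thus at most $C\eps_i\eps_l\le C\delta_i'\eps_{\max}$ in absolute value, both before and after the change.

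Otherwise $J=\{i\}$ or $i\notin J$. Pick $l\in J$. The average of $\sigma_l\theta_lU_J$ over $\sigma_l$ equals $\eps_l\rho_l/2$ times the mean of a directional derivative of $U_J$ along a segment. Increasing $\delta_i$ moves each point of this segment by at most $R\delta_i'$, and it does not affect the remaining factors $\theta_{l'}$, $l'\in J\setminus\{l\}$. So the term changes by at most $C\eps_l\delta_i'$.
\end{proof}

\subsection{The policy and its guarantee}
A copy of AMD of \emph{class $(n,j)$} uses, in its $\tau$-th round, the schedule
\[
\lambda_\tau=8^j\bar\tau^{3/4},\qquad s_\tau=4^j\bar\tau^{-1/4},\qquad\text{where }\bar\tau=\min\{\tau,n\}.
\]
In that round it \emph{requests} the radius $(\lambda_\tau s_\tau)^{-1/2}=32^{-j/2}\bar\tau^{-1/4}\le1$. Since $\lambda_\tau-\lambda_{\tau-1}\le8^j\bar\tau^{-1/4}$, such a copy satisfies
\begin{equation}\label{eq:class}
A_m\le8^jn^{3/4}\sum_{\tau=2}^m\norm{z_\tau-z_{\tau-1}}+2\cdot64^j\sum_{\tau=1}^m\bar\tau^{-1/2}.
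\end{equation}
If the drift $V$ were known, each player could run a single copy of class $(n,0)$. The error would be of order $n^{3/4}V+T/\sqrt n+\sqrt n$, and $n\approx\min\{T,(T/V)^{4/5}\}$ would give the rate we want. The policy below starts with $n=T$ and lowers $n$ when its audits detect too much regret.

\begin{algo}[for player $i$, with parameters $\eta$ and $\Theta$]\label{alg:payoff}
Split time into epochs of lengths $1,16,16^2,\dots$, and start afresh in each. In an epoch of length $T=16^H$, put
\[
n_k=16^{-k}T,\qquad B_k=T/\sqrt{n_k}=4^k\sqrt T,\qquad M_{k,j}=16^j\sqrt{n_k},\qquad q_{k,j}=\min\{1,16^j8^{-k}\}.
\]
\begin{enumerate}
\item \emph{Learner.} The player has a \emph{level}, initially $0$. At level $k$, the learner is a copy of AMD of class $(n_k,0)$, started anew whenever the level rises. Its state is the pivot $X_{i,t}$, its request is $\eps_{i,t}$, and it is fed $\tilde g_{i,t}$.
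\item \emph{Audits.} For $1\le k\le H$ and $0\le j\le H-k$, cut the epoch into $16^{k+j}$ consecutive blocks of length $n_{k+j}$, said to be of \emph{type $(k,j)$}. At the start of the epoch, select each block independently with probability $q_{k,j}$. On each selected block, run an \emph{audit}: a copy of AMD of class $(n_{k+j},j)$, with state $Y_t$, which is fed $\nabla f_t(Y_t)$ for
\[
f_t(y)=\ip{\hat g_{i,t}}{y-X_{i,t}}-3\alpha\norm{y-X_{i,t}}^2 .
\]
The audit \emph{reports} (once) when the running sum of $f_t(Y_t)$ over its block first reaches $M_{k,j}$. It runs to the end of the block whether or not it reports.
\item \emph{Play.} Let $\delta_{i,t}$ be the largest radius requested by the learner and the running audits, and play \eqref{eq:play}.
\item \emph{Alarms.} Let $\Sigma_{i,k}(t)$ be the sum over $j$ of $M_{k,j}/q_{k,j}$ times the number of reports of type $(k,j)$ up to stage $t$. Alarm $k$ \emph{rings} once $\Sigma_{i,k}(t)\ge\Theta B_k$. The level at the next stage is the largest $k$ whose alarm has rung, or $0$ if there is none.
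\end{enumerate}
\end{algo}

Every copy receives signals of norm at most $G$ divided by its request, so Proposition~\ref{prop:amd} applies to all of them. We can now state our main result.

\begin{theorem}\label{thm:payoff}
Suppose that Assumption~\ref{asm} holds, and fix $\eta\le\alpha/(700G^2)$ with $\eta^2R\le1/2$. There is a constant $\Theta_0$ with the following property. If all players run Algorithm~\ref{alg:payoff} with parameters $\eta$ and $\Theta\ge\Theta_0$, then for every $T\ge1$,
\[
\E[\err(T)]=\E\sum_{t=1}^T\norm{\hat X_t-x_t^*}^2\le C_\Theta\big(\sqrt T+T^{3/5}V(T)^{2/5}\big).
\]
Here $\Theta_0$ depends only on $N$, the action sets, $L$, $\mu$ and $\eta$, and $C_\Theta$ depends in addition on $\Theta$.
\end{theorem}

\para{Comparison} For $V(T)=O(T^r)$, the bound is $O(T^{(3+2r)/5})$, against $O(T^{(4+r)/5})$ in \cite[Theorem 3]{DMSV}. In other words, the average error per stage is squared, and $r$ need not be known. For $V(T)=0$ we get the static rate $\sqrt T$, even if the payoff functions keep changing.

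\para{What the players need to know} The players share a stage counter and the constants $\alpha,\eta,\Theta$, which can be set from bounds on the regularity parameters. They do not observe one another's actions, levels or audits. Each stage costs a player $O(\log^2t)$ prox-steps.

\para{Noisy payoffs} Bounded additive payoff noise that is drawn independently of play is covered after rescaling. Indeed, conditioning on the noise only adds a constant to each $u_{i,t}$.

\subsection{Proof of Theorem~\ref{thm:payoff}}
Until the last paragraph of the proof, we work in a single epoch of length $T=16^H$, with stages numbered $1,\dots,T$ and drift $V$. The audit selections are included in $\F_1$.

Let $\kappa_t\ge\delta_{\max,t}^2$ be the sum of the squares of all radii requested at stage $t$, over all players. The \emph{cost} of a copy of AMD is its total contribution to $\sum_t\kappa_t$. An audit of type $(k,j)$ costs at most $2\cdot32^{-j}\sqrt{n_{k+j}}\le2\sqrt T$. Consequently,
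\begin{equation}\label{eq:cost}
\text{auditing all blocks of type $(k,j)$ would cost a player at most }2\cdot8^{-j}B_k .
\end{equation}

We say that the policy is \emph{capped at $K$} if alarms $k>K$ are still computed but are ignored when levels are set. We will choose an integer $r\ge1$ later. In what follows, $C$ and $c$ depend on neither $r$ nor $\Theta$, while $C_r$ may depend on $r$ but not on $\Theta$. The key step shows that the score $\Sigma_{i,k}$ is bounded above by the players' total gap and below by player $i$'s regret.

\begin{proposition}\label{prop:alarm}
Fix a player $i$ and $1\le k\le H$, and suppose that all players' policies are capped at some $K\le k+r$. With probability at least $1-C8^{-k}$, we have
\begin{align}
\Sigma_{i,k}(T)&\le C\sum_{t\le T}(\Gamma_t+\kappa_t)+C_rB_k,\label{eq:sound}\\
\sum_{\tau\le t}\reg_{i,\tau}&\le C\Big(\Sigma_{i,k}(t)+n_k^{3/4}V+\sum_{\tau\le T}\kappa_\tau\Big)+C_rB_k\qquad\text{for all }t\le T.\label{eq:complete}
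\end{align}
\end{proposition}

\begin{proof}
Write $n=n_k$, $M_j=M_{k,j}$ and $q_j=q_{k,j}$. We call $j$ the \emph{depth} of a block of type $(k,j)$. These blocks form a forest with $16^k$ roots, in which each block of length greater than $1$ has $16$ children.

\para{Step 1: Suspect and guilty blocks}
Let $\bar\kappa_t\ge\kappa_t$ be the value that $\kappa_t$ would take if it included player $i$'s requests for all blocks of the forest, selected or not. By \eqref{eq:cost}, $\sum_t\bar\kappa_t\le\sum_t\kappa_t+3B_k$. Let $\nu_t=\norm{x_t^*-x_{t-1}^*}$, with $\nu_1=0$. For a constant $C_1\ge LR$ to be fixed in Step 2, put
\[
\varphi_t=C_1(\Gamma_t+\bar\kappa_t)\ge0,\qquad \varrho_t=\reg_{i,t}-C_1(\bar\kappa_t+n^{3/4}\nu_t).
\]
A block $I$ of depth $j$ is \emph{suspect} if $\sum_{\tau\in I}\varphi_\tau\ge M_j$. It is \emph{guilty by time $t$} if $\sum_{\tau\in J}\varrho_\tau>C_1M_j$ for some initial segment $J$ of $I$ that ends by time $t$. It is \emph{guilty} if it is guilty by time $T$. Let $\Sus_j$, $\Gui_j(t)$ and $\Rep_j(t)$ count the blocks of depth $j$ that are, respectively, suspect, guilty by time $t$, and reported by time $t$. We claim that
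\begin{equation}\label{eq:tree}
\sum_jM_j\Sus_j\le2\sum_{t\le T}\varphi_t,\qquad
\sum_{\tau\le t}\varrho_\tau\le C_1\Big(B_k+256\sum_jM_j\Gui_j(t)\Big).
\end{equation}
For the first bound, note that the minimal suspect blocks are disjoint and that every suspect block contains one of them. The thresholds of a block of depth $j$ and of all its ancestors add up to at most $2M_j$, so the bound follows.

For the second, blocks of length $1$ are never guilty, since $\reg_{i,t}\le LR$ and $M_j\ge1$. Hence the maximal blocks that are not guilty by time $t$ partition the epoch. Such a block, of depth $j$, contributes at most $C_1M_j$ to $\sum_{\tau\le t}\varrho_\tau$. It is either a root or one of the $16$ children of a block that is guilty by time $t$. It remains to use $16^kM_0=B_k$ and $M_{j+1}=16M_j$.

\para{Step 2: A single audit}
Call an audit \emph{faithful} if it reports only when its block is suspect, and if, for each $t$, it reports by time $t$ whenever its block is guilty by time $t$. We show that an audit of depth $j$ is faithful with probability at least $1-2e^{-c2^j}$, conditionally on $\F_{t_0}$, where $t_0$ is its first stage.

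During the audit, $\norm{\hat g_{i,t}}\le G\sigma$ with $\sigma^2=32^j\sqrt{n_{k+j}}=2^{-j}M_j$. Apply Lemma~\ref{lem:signal} with $\vartheta=M_j/2$, once to $z_t=Y_t-X_{i,t}$ and once to $z_t=X_{i,t}-x_{i,t}^*$. Using \eqref{eq:gap2} in the first case, we find that with the stated probability every initial segment $J$ satisfies
\begin{align*}
\sum_{t\in J}f_t(Y_t)&\le\tfrac12M_j+C\sum_{t\in J}(\Gamma_t+\kappa_t),\\
\sum_{t\in J}\reg_{i,t}&\le\sum_{t\in J}f_t(x_{i,t}^*)+\tfrac12M_j+C\sum_{t\in J}\kappa_t .
\end{align*}
Moreover, $8^jn_{k+j}^{3/4}=n^{3/4}$ and $64^j\sqrt{n_{k+j}}=M_j$. So \eqref{eq:surrogate} and \eqref{eq:class} give
\[
\sum_{t\in J}f_t(x_{i,t}^*)\le\sum_{t\in J}f_t(Y_t)+C\Big(M_j+n^{3/4}\sum_{t\in J}\nu_t\Big).
\]
Take $C_1$ large compared with the constants in these three inequalities. The first then shows that a report makes the block suspect. The other two show that the block is not guilty as long as there has been no report.

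At depths $j\ge3k/4$ we have $q_j=1$. The probability that some audit at these depths is unfaithful is at most $\sum_{j\ge3k/4}16^{k+j}\cdot2e^{-c2^j}\le C8^{-k}$. Outside this event,
\begin{equation}\label{eq:deep}
\Rep_j(T)\le\Sus_j\quad\text{and}\quad\Gui_j(t)\le\Rep_j(t)\qquad\text{for all $t$ and all }j\ge3k/4 .
\end{equation}

\para{Step 3: Auditing a block barely affects its status}
Fix $j<3k/4$, and let $I_1,I_2,\dots$ be the blocks of depth $j$, each of length $m=n_{k+j}$. Let $\chi_b\in\{0,1\}$ indicate whether player $i$ audits $I_b$. Let $\Hist_b$ be generated by the play before $I_b$ and by all audit selections of all players other than $\chi_b,\chi_{b+1},\dots$. Then $\chi_b$ is independent of $\Hist_b$.

Let $E_b$ be the event that some learner starts or restarts at a stage in $I_{b-1}\cup I_b$, where $I_0=\varnothing$. Because of the cap, at most $2+2N(k+r)$ of these events occur. Let $A$ be either of the events ``$I_b$ is suspect'' and ``$I_b$ is guilty''. We claim that, for all $\chi,\chi'\in\{0,1\}$,
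\begin{equation}\label{eq:decouple}
\Prob(A\setminus E_b\mid\Hist_b,\chi_b=\chi)\le3\,\Prob(A\cup E_b\mid\Hist_b,\chi_b=\chi')+\omega_j,\qquad\omega_j=C_r1024^{-j}.
\end{equation}

We may assume that $\chi\ne\chi'$. We may also assume that no learner starts in $I_{b-1}$ or at the first stage of $I_b$, since otherwise the left side is zero. Consider the \emph{frozen} process, in which levels are not updated during $I_b$. It agrees with the capped process on $I_b$ outside $E_b$. It is therefore enough to prove $\Prob_\chi(A)\le3\,\Prob_{\chi'}(A)+\omega_j$, where $\Prob_\chi$ is the law of the frozen process given $\Hist_b$ and $\chi_b=\chi$.

In the frozen process, all requests made during $I_b$ are determined by $\Hist_b$ and $\chi_b$, while $\bar\kappa_t$ and the $\eps_{l,t}$ are determined by $\Hist_b$ alone. The pivots $X_t$ are functions of $\Hist_b$ and of the earlier $Z_\tau$, $\tau\in I_b$, and these functions do not involve $\chi_b$. So $A$ is the same event in the variables $(Z_t)_{t\in I_b}$ under both laws.

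The only effect of $\chi_b$ on the conditional law of $Z_t$ is that it may raise $\delta_{i,t}$ to the audit's request $\delta_t'$. These requests satisfy $\sum_{t\in I_b}(\delta_t')^2\le2\cdot32^{-j}\sqrt m$. Every learner is more than $m$ rounds old and has level at most $k+r$, so $\eps_{\max,t}^2\le4^r/\sqrt m$.

Let $\Lambda_t$ be the log-likelihood ratio of $Z_t$ given the earlier $Z_\tau$, for $\Prob_\chi$ against $\Prob_{\chi'}$. By Lemma~\ref{lem:law}, $|\Lambda_t|\le\ell_t:=C\delta_t'\eps_{\max,t}$. The conditional mean of $\Lambda_t$ under $\Prob_\chi$ is a Kullback--Leibler divergence. Bounding it by the $\chi^2$ divergence and enlarging $C$, we see that it is at most $\ell_t^2$. Furthermore,
\[
\sum_{t\in I_b}\ell_t^2\le y:=C\,4^r32^{-j}.
\]
The Azuma--Hoeffding inequality now gives $\Prob_\chi(\sum_t\Lambda_t>1)\le2e^{-1/(8y)}$; for $y>1/2$ this bound is trivial. Hence $\Prob_\chi(A)\le e\,\Prob_{\chi'}(A)+2e^{-1/(8y)}$, which proves \eqref{eq:decouple}.

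\para{Step 4: Counting reports}
Keep $j<3k/4$, and enlarge $C_r$ so that $\omega_j$ also bounds the failure probability $2e^{-c2^j}$ of Step 2. Let $\mathsf R_b$, $\mathsf S_b$ and $\mathsf G_b$ be the events that $I_b$ is reported, suspect and guilty. Step 2 and \eqref{eq:decouple} yield
\begin{align*}
\Prob(\mathsf R_b\setminus E_b\mid\Hist_b)&\le q_j\big[\Prob(\mathsf S_b\setminus E_b\mid\Hist_b,\chi_b=1)+\omega_j\big]
\le3q_j\Prob(\mathsf S_b\cup E_b\mid\Hist_b)+2q_j\omega_j,\\
q_j\Prob(\mathsf G_b\setminus E_b\mid\Hist_b)&\le q_j\big[3\Prob(\mathsf G_b\cup E_b\mid\Hist_b,\chi_b=1)+\omega_j\big]
\le3\Prob(\mathsf R_b\cup E_b\mid\Hist_b)+4q_j\omega_j .
\end{align*}
Apply Lemma~\ref{lem:compare} from Appendix~\ref{app:compare} to each line, with $\vartheta=4k$. Recall the bound on the number of events $E_b$, and note that at most one block of depth $j$ is unfinished at time $t$. With probability at least $1-4e^{-4k}$, we get for all $t$
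\[
\Rep_j(T)\le12q_j\Sus_j+\,\iota_j,\qquad q_j\Gui_j(t)\le12\Rep_j(t)+\iota_j,
\]
where $\iota_j=C(q_j16^{k+j}\omega_j+k+r)$. There are at most $k$ such depths, so all these bounds hold together with probability at least $1-C8^{-k}$. At these depths $M_j/q_j=2^{-k}B_k$, and so
\[
\sum_{j<3k/4}\frac{M_j}{q_j}\,\iota_j\le CB_k\Big(\sum_j256^j\omega_j+k(k+r)2^{-k}\Big)\le C_rB_k .
\]
Multiply by $M_j/q_j$, sum over $j$, and use \eqref{eq:deep} for the remaining depths. This gives
\[
\Sigma_{i,k}(T)\le12\sum_jM_j\Sus_j+C_rB_k,\qquad\sum_jM_j\Gui_j(t)\le12\,\Sigma_{i,k}(t)+C_rB_k .
\]
Together with \eqref{eq:tree}, these bounds prove \eqref{eq:sound} and \eqref{eq:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
Fix $1\le k\le H$ with $32^k\ge T^{1/4}V$, or equivalently $n_k^{3/4}V\le B_k$, and cap the policy at $k+r$. We show that, with probability at least $1-C8^{-k}$, the error is $O(B_k)$ and the cap has no effect.

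\para{The cost of exploration}
A run of $m$ stages at level $l$ costs a learner at most $2\sqrt{n_l}+m/\sqrt{n_l}$. So each player's learner costs at most $3\sqrt T+4^rB_k$ in total. By \eqref{eq:cost}, the total cost $\Xi$ of all audits satisfies
\[
\E\,\Xi\le N\sum_{l\ge1}2B_l\sum_{j\ge0}8^{-j}\min\{1,16^j8^{-l}\}\le N\sum_{l\ge1}8\cdot2^{-9l/4}B_l\le C\sqrt T .
\]
Since $\Xi$ is a sum of independent terms in $[0,2\sqrt T]$, we have $\E\exp(\Xi/(2\sqrt T))\le C$. Thus $\Prob(\Xi>B_k)\le C\exp(-4^k/2)\le C8^{-k}$. Outside this event,
\begin{equation}\label{eq:kappa}
\sum_{t\le T}\kappa_t\le C_rB_k .
\end{equation}

\para{The regret of each player}
Let $t_i$ be the last stage at which player $i$'s level is below $k$. Then $\Sigma_{i,k}(t_i-1)<\Theta B_k$. By \eqref{eq:complete}, \eqref{eq:kappa} and $\reg_{i,t_i}\le LR$,
\[
\sum_{t\le t_i}\reg_{i,t}\le(C\Theta+C_r)B_k .
\]
After stage $t_i$, the learner runs at levels at least $k$. Summing \eqref{eq:amd} and \eqref{eq:class} over these runs gives
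\[
\sum_{t>t_i}\ip{\tilde g_{i,t}}{x_{i,t}^*-X_{i,t}}\le\alpha\sum_{t>t_i}\norm{x_{i,t}^*-X_{i,t}}^2+C\Big(n_k^{3/4}V+\sum_{t\le T}\kappa_t\Big).
\]
The event $\{t>t_i\}$ belongs to $\F_t$, and on it $\norm{\tilde g_{i,t}}\le Gn_k^{1/4}$. Apply Lemma~\ref{lem:signal} with $z_t=(X_{i,t}-x_{i,t}^*)\mathbf 1\{t>t_i\}$, $\sigma^2=\sqrt{n_k}$ and $\vartheta=B_k$. We obtain $\sum_{t>t_i}\reg_{i,t}\le C_rB_k$, except on a further event of probability $\exp(-c16^k)$. Summing over players and using \eqref{eq:gap1} and \eqref{eq:kappa}, we conclude that
\begin{equation}\label{eq:total}
\sum_{t\le T}(\Gamma_t+\kappa_t)\le(C\Theta+C_r)B_k
\end{equation}
with probability at least $1-C8^{-k}$.

\para{Removing the cap}
Proposition~\ref{prop:alarm} also applies to every alarm $l>k+r$ of the same capped process, and its failure probabilities add up to at most $C8^{-k}$. For these alarms $B_k\le4^{-r}B_l$, so \eqref{eq:sound} and \eqref{eq:total} give
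\[
\Sigma_{i,l}(T)\le(C4^{-r}\Theta+C_r)B_l .
\]
The constant $C$ does not depend on $r$. We can therefore fix $r$ so that $C4^{-r}\le1/2$, and then fix $\Theta_0>2C_r$. For $\Theta\ge\Theta_0$, no alarm above the cap rings. The capped and uncapped processes, built from the same random draws, then coincide.

\para{Conclusion}
We have $\norm{\hat X_t-x_t^*}^2\le2\Gamma_t/\mu+2R^2\kappa_t$. So the true policy satisfies
\[
\Prob\big(\err(T)>C_\Theta B_k\big)\le C8^{-k}\qquad\text{for all $k\ge1$ with }32^k\ge T^{1/4}V .
\]
For $k>H$ this holds trivially once $C_\Theta\ge R^2$, because $B_k>T$. Let $k_0$ be the least admissible $k$. Then $B_{k_0}\le4(\sqrt T+T^{3/5}V^{2/5})$, and
\[
\E[\err(T)]\le C_\Theta B_{k_0}+C_\Theta\sum_{k\ge k_0}C8^{-k}B_{k+1}\le C\,C_\Theta B_{k_0}.
\]

Finally, let $T$ be an arbitrary horizon. Replacing $\G_t$ by $\G_T$ for $t>T$ does not affect play up to stage $T$. Every epoch that has begun by stage $T$ then has length at most $16T$ and drift at most $V(T)$. The bounds for these epochs grow geometrically, and their sum gives the theorem.
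\end{proof}

\section{Further results and discussion}

\subsection{Lower bounds}
Neither rate can be improved, even by centralized players who know $T$ and $V$. Bounds of this kind are known in related single-agent models \cite{Sha,BW19,Liu}. The proof below uses the van Trees inequality \cite{GL}.

\begin{theorem}\label{thm:lower}
Fix the action sets and $L>0$, and let $\mu>0$ be small enough in terms of $L$ and $R$. For every $T\ge1$, every $V\in[0,T]$ and every policy, there is a sequence of games satisfying Assumption~\ref{asm} and $V(T)\le V$ for which:
\begin{enumerate}
\item[(a)] with payoff-based feedback, $\E[\err(T)]\ge c(\sqrt T+T^{3/5}V^{2/5})$;
\item[(b)] with a suitable bounded, unbiased gradient oracle, $\E[\err(T)]\ge c(\log(eT)+T^{1/3}V^{2/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi(y)=\cos^2(\pi y/2)\mathbf 1\{|y|\le1\}$. This is a $C^1$ density with Fisher information $\pi^2$. Put $\epsilon_0=\min\{\rho_1,1/4\}$, and choose $\epsilon\le\epsilon_0$ and an integer $1\le m\le T$. Split the horizon into $m$ batches, each with at least $n=\lfloor T/m\rfloor$ stages. Independently, draw a parameter $\theta$ with density $\phi(\cdot/\epsilon)/\epsilon$ for each batch, and a variable $\omega_t$ with density $\phi$ for each stage. With $\xi(x)=\ip{\mathbf e_1}{x_1-p_1}$, let
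\[
u_{i,t}(x)=-\tfrac\mu2\norm{x_i-p_i}^2+\mu\,(\theta\xi(x)+\omega_t)\,\mathbf 1\{i=1\}.
\]
In case (b), omit $\omega_t$ from the payoff and let the oracle add $\mu\omega_t\mathbf e_1$ to player $1$'s gradient. For small $\mu$, every realization satisfies Assumption~\ref{asm}. It also has $\xi(x_t^*)=\theta$ and $V(T)\le2\epsilon(m-1)$. It suffices to bound the error on average over this random construction.

Fix a batch, number its stages from $1$, and let $\xi_t$ be the value of $\xi$ at the profile played. The new information at stage $t$ is $y_t=\theta\gamma_t+\omega_t$, where $\gamma_t=\xi_t$ in case (a) and $\gamma_t=1$ in case (b). Condition on the earlier batches and on the policy's random seed. The joint density $p$ of $(\theta,y_1,\dots,y_{t-1})$ is $C^1$ and compactly supported in $\theta$. Integration by parts gives $\E[(\xi_t-\theta)\,\partial_\theta\log p]=1$. The score $\partial_\theta\log p$ is a sum of orthogonal terms, one for the prior and one for each observation. By the Cauchy--Schwarz inequality,
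\begin{equation}\label{eq:vt}
\E(\xi_t-\theta)^2\ge\pi^{-2}\Big(\epsilon^{-2}+\sum_{\tau<t}\E\gamma_\tau^2\Big)^{-1}.
\end{equation}

For (a), take $m=\max\{1,\lfloor T^{1/5}V^{4/5}\rfloor\}$ and $\epsilon=\epsilon_0n^{-1/4}$. The drift is then at most $V$. Let $Q=\sum_{t\le n}\E(\xi_t-\theta)^2$. If $Q\le\sqrt n$, then $\sum_{t\le n}\E\xi_t^2\le2Q+2n\epsilon^2\le4\sqrt n$, and \eqref{eq:vt} gives $Q\ge c\sqrt n$. In either case each batch contributes at least $c\sqrt n$, for a total of at least $c\sqrt{mT}$.

For (b), the choice $m=1$, $\epsilon=\epsilon_0$ in \eqref{eq:vt} gives $c\log(eT)$. The choice $m=\max\{1,\lfloor T^{1/3}V^{2/3}\rfloor\}$, $\epsilon=\epsilon_0n^{-1/2}$ has drift at most $V$ and gives at least $c$ per batch. Use the larger of the two bounds.
\end{proof}

\subsection{Regret bounds}
Suppose that $v_t(x_t^*)=0$ for all $t$, as is the case for interior equilibria. Each payoff is $\mu$-strongly concave in the player's own action, so
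\[
\max_{y\in\K_i}u_{i,t}(y;\hat X_{-i,t})-u_{i,t}(\hat X_t)\le\frac{\norm{v_{i,t}(\hat X_t)}^2}{2\mu}\le\frac{L^2}{2\mu}\norm{\hat X_t-x_t^*}^2 .
\]
Hence, under Algorithm~\ref{alg:payoff}, every player's expected dynamic regret against their stagewise best responses is $O(\sqrt T+T^{3/5}V(T)^{2/5})$. For $N=1$, this is the optimal rate for smooth, strongly concave bandit optimization in terms of the unknown path length of the maximizers. It does not cover the arbitrary comparator sequences allowed in \cite{Liu}.

\section{Concluding remarks}

In both feedback models, decentralization and ignorance of the drift cost only a constant factor. We have not optimized that factor. In particular, Lemma~\ref{lem:law} makes it exponential in the number of players in Theorem~\ref{thm:payoff}, and the best dependence on $N$, the dimensions and $L/\mu$ remains to be found.

The proof of Theorem~\ref{thm:payoff} also uses the fact that the stage games are fixed in advance. An environment that watched the players could recognize an audit and respond to it. We do not know whether the same rate can be attained without knowledge of the drift in that setting.

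\appendix

\section{Basic properties of anchored mirror descent}\label{app:amd}

\begin{proof}[Proof of Proposition~\ref{prop:amd}]
Direct computation shows that $\psi_s$ is $C^2$, with
\begin{equation}\label{eq:psi}
\nabla\psi_s(y)=\frac{y}{s+\norm y},\qquad\frac{s}{(s+\norm y)^2}\,I\preceq\nabla^2\psi_s(y)\preceq\frac1{s+\norm y}\,I .
\end{equation}
Put $b_t=\norm{z_t-Y_t}$, $\Delta_t=\lambda_t-\lambda_{t-1}$, $\gamma_t=\norm{g_t}^2/(\lambda_ts_t)$, $z_0=z_1$, and $P=\lambda_m\sum_{t\le m}\norm{z_t-z_{t-1}}$. In round $t$, the anchor moves towards $Y_t$ by the distance $\varkappa_t=\eta^2a_t^2/\lambda_t\le a_t/2$.

\para{Step 1: The anchor stays close to the state}
We claim that
\[
\tfrac12\varkappa_t\le\norm{c_t-z_t}-\norm{c_{t+1}-z_t}+24\eta^2b_t^2/\lambda_t .
\]
If $b_t\ge a_t/4$, the last term is at least $3\varkappa_t/2$, and the claim follows from the triangle inequality. If $b_t<a_t/4$, the anchor remains at distance more than $2b_t$ from $Y_t$ as it moves. Its direction of motion then makes an angle of at most $\pi/6$ with the direction to $z_t$. So its distance to $z_t$ decreases by at least $\varkappa_t/2$, and the claim holds again.

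Multiply the claim by $\lambda_t$, and use
\[
\lambda_t\norm{c_t-z_t}\le\lambda_{t-1}\norm{c_t-z_{t-1}}+\lambda_{t-1}\norm{z_t-z_{t-1}}+\Delta_t(a_t+b_t)
\]
together with $\Delta_t(a_t+b_t)\le\eta^2(a_t^2+b_t^2)/4+2\Delta_t^2/\eta^2$. Telescoping gives
\begin{equation}\label{eq:anchor}
\sum_{t\le m}a_t^2\le97\sum_{t\le m}b_t^2+4\eta^{-2}P+8\eta^{-4}\sum_{t\le m}\Delta_t^2 .
\end{equation}

\para{Step 2: The prox-step}
The optimality condition for $Y_{t+1}$ and the three-point identity give
\[
\eta\ip{\bar g_t}{z_t-Y_t}\le D_t(z_t,Y_t)-D_t(z_t,Y_{t+1})+\big[\eta\ip{\bar g_t}{Y_{t+1}-Y_t}-D_t(Y_{t+1},Y_t)\big].
\]
Let $x=\norm{Y_{t+1}-Y_t}/(s_t+a_t)$ and $\nu=\eta\norm{\bar g_t}(s_t+a_t)/(\lambda_ts_t)\le1/2$. Since $\norm{Y_t-c_{t+1}}\le a_t$, integrating the lower Hessian bound in \eqref{eq:psi} yields $D_t(Y_{t+1},Y_t)\ge\lambda_ts_t[x-\log(1+x)]$. The bracket above is therefore at most
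\[
\lambda_ts_t[\nu x-x+\log(1+x)]\le\lambda_ts_t[-\nu-\log(1-\nu)]\le\lambda_ts_t\nu^2\le\eta^2\gamma_t(s_t+a_t)^2 .
\]
The clipping error satisfies $\norm{g_t-\bar g_t}\le2\eta\gamma_t(s_t+a_t)$. Since $(s+a)^2+2(s+a)b\le4s^2+4a^2+b^2$, we obtain
\begin{equation}\label{eq:prox}
\eta\ip{g_t}{z_t-Y_t}\le D_t(z_t,Y_t)-D_t(z_t,Y_{t+1})+\eta^2\gamma_t(4s_t^2+4a_t^2+b_t^2).
\end{equation}

\para{Step 3: The change of geometry}
With $D_0=0$, we claim that
\begin{equation}\label{eq:change}
D_t(z_t,Y_t)-D_{t-1}(z_{t-1},Y_t)\le2\lambda_{t-1}\norm{z_t-z_{t-1}}+4\Delta_tb_t+2\eta^2(a_t^2+a_tb_t).
\end{equation}
For $t=1$, this follows from $\norm{\nabla h_1}\le\lambda_1$. For $t\ge2$, we make three changes in turn, each accounting for one term on the right.

First, replace $z_{t-1}$ by $z_t$. This costs at most the first term, because $\norm{\nabla h_{t-1}}\le\lambda_{t-1}$.

Second, replace $(\lambda_{t-1},s_{t-1})$ by $(\lambda_t,s_t)$. By \eqref{eq:psi} and $s_t/s_{t-1}\ge\lambda_{t-1}/\lambda_t$, the gradient of the regularizer changes everywhere by at most $\Delta_t+\lambda_{t-1}(1-s_t/s_{t-1})\le2\Delta_t$. So the divergence changes by at most $4\Delta_tb_t$.

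Third, move the center $c$ from $c_t$ to $c_{t+1}$; we may assume $a_t>0$. The divergence equals
\[
\lambda_t\big[\psi_{s_t}(z_t-c)-\psi_{s_t}(Y_t-c)-\ip{\nabla\psi_{s_t}(Y_t-c)}{z_t-Y_t}\big].
\]
Along the way $\norm{Y_t-c}\ge a_t/2$, so by \eqref{eq:psi} its gradient in $c$ has norm at most $\lambda_t(2+2b_t/a_t)$. Multiplying by $\varkappa_t$ gives the last term of \eqref{eq:change}.

\para{Conclusion}
Sum \eqref{eq:prox} over $t$, and use \eqref{eq:change}, $\gamma_t\le G^2$ and Young's inequality. This gives
\[
\eta\sum_{t\le m}\ip{g_t}{z_t-Y_t}\le2P+\sum_{t\le m}\big[4\eta^{-2}\Delta_t^2+\eta^2G^2(3b_t^2+7a_t^2+4s_t^2)\big].
\]
After substituting \eqref{eq:anchor} and dividing by $\eta$, the coefficient of $\sum_tb_t^2$ is $682\,\eta G^2\le\alpha$. This proves \eqref{eq:amd}. In the stochastic case, $a_t$ and $b_t$ are $\F_t$-measurable, so $\gamma_t$ may be replaced by $G^2$ after taking expectations in \eqref{eq:prox}.
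\end{proof}

\section{A comparison lemma}\label{app:compare}

\begin{lemma}\label{lem:compare}
Let $(\Hist_b)$ be a filtration, and let $\xi_b,\xi_b'\in[0,1]$ be $\Hist_{b+1}$-measurable with $\E[\xi_b\mid\Hist_b]\le3\,\E[\xi_b'\mid\Hist_b]+\omega$. With probability at least $1-2e^{-\vartheta}$, we have for all $m$
\[
\sum_{b\le m}\xi_b\le12\sum_{b\le m}\xi_b'+2m\omega+13\vartheta .
\]
\end{lemma}

\begin{proof}
For $x\in[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence the exponentials of $\sum_{b\le m}(\xi_b-2\E[\xi_b\mid\Hist_b])$ and of $\sum_{b\le m}(\frac12\E[\xi_b'\mid\Hist_b]-\xi_b')$ are supermartingales. By Ville's inequality, both sums stay below $\vartheta$ with probability at least $1-2e^{-\vartheta}$. Combining these two bounds with the hypothesis gives the claim.
\end{proof}

\end{document}
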